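# A Clustering-Safe Uncertainty with Guaranteed Coverage for the Strong Coupling from the CT25 Global QCD Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CT25 determination $\alpha_s(M_Z)=0.1183^{+0.0023}_{-0.0020}$ averages four uncertainty prescriptions. Its authors require that a replicable uncertainty be *data-clustering safe*, but only one of the four, the global tolerance, is known to be so. We construct a closed-form tolerance that is exactly safe and has guaranteed coverage in any linearized global fit. The guarantee holds for hidden errors of any size and shape in any unknown part of the data that carries at most a fraction $p$ of the information on $\alpha_s$. Lower bounds show that the tolerance is asymptotically optimal among safe prescriptions. We also find the sharp range of the dynamical tolerance over all clusterings. Contrary to recent statements, it need not lie between the $\Delta\chi^2=1$ and global tolerances, and it need not approach the former for many clusters. From the published CT25 profile we obtain $\alpha_s(M_Z)=0.1183\pm0.0021$, with at least 68% coverage for $p\le1/49$, and we tabulate the uncertainty for other $p$.

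## I. Introduction

The precision of the strong coupling extracted from global fits of parton distribution functions (PDFs) is limited by disagreements among the fitted experiments. In the CT25 analysis [1], the criterion $\Delta\chi^2=1$ gives an error of 0.0004, while three classes of processes prefer values between 0.1151 and 0.1207. The quoted error is therefore enlarged by a tolerance, $\Delta\chi^2=T^2$.

Reference [1] averages the global tolerance (GT) [2], the dynamical tolerance (DT) [3], and two Bayesian models. It observes that the DT changes when the same data are regrouped, and it asks for estimates that do not. The later CT25 report [4] retains this result and places the DT between the $\Delta\chi^2=1$ and GT errors. Other groups quote smaller errors: $\pm0.0013$ from the MSHT dynamical tolerance [5], and $^{+0.0007}_{-0.0014}$ from NNPDF [6]. Inconsistent data have also been studied with closure tests [7] and with errors on errors [8]. To our knowledge, none of these prescriptions is both clustering-safe and proved to cover the true value when an unidentified part of the data is wrong.

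Can a prescription have both properties, and how large must its error be? We show that

$$T=1+\sqrt{\frac{p}{1-p}\left(\frac{\chi_0^2}{q}-\nu\right)_+}\tag{1.1}$$

has both, and that it is close to the smallest possible. Here $\chi_0^2$ is the minimum of the total $\chi^2$, $\nu$ is the number of degrees of freedom, $q\approx1-0.475\sqrt{2/\nu}$, and $(x)_+=\max(x,0)$.

Several ingredients come from statistics and econometrics. Intervals that allow for a bias bounded in advance are developed in Ref. [9]. Bounding an unobserved bias by a multiple of an observable misfit is the idea of Ref. [10]. Our Lemma 1 is a version of the relation between misfit and the range of estimates in Ref. [11]. A loss of order $N^{1/4}$ on $N$ clean data points is known for confidence balls [12] and for a contaminated Gaussian mean [13]. Our bounds on expected length use Pratt's method [14]. The new results are the finite-sample guarantee for Eq. (1.1), its optimality with sharp constants, and the exact range of the DT.

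The manuscript is organized as follows. Section II sets up the fit and defines safety and reliability. Section III examines the existing tolerances. Section IV presents the new one, and Sec. V applies it to CT25. Section VI contains our conclusions. The longer proofs are given in two Appendices. We perform no new fit; all numbers follow by arithmetic from published inputs.

## II. Relevant aspects of the global analysis

### II.1. The linearized goodness-of-fit function

As in Ref. [1], we treat the $N_{\rm pt}$ data points and the $N_\lambda$ priors on systematic nuisance parameters as $N=N_{\rm pt}+N_\lambda$ independent terms of $\chi^2$, which we call *rows*. After dividing each row by its error and linearizing the theory,

$$y=J\theta+b+\epsilon,\qquad \epsilon\sim\mathcal N(0,I_N).\tag{2.1}$$

The vector $\theta$ contains $\alpha_s$, the PDF parameters and the nuisance parameters. The vector $b$ is the *hidden error*: the experimental or theoretical mismodeling that the quoted uncertainties omit. Correlations through the shared PDFs are kept exactly.

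Let $\Pi$ project onto the orthogonal complement of the columns of $J$. Its rank is $\nu=N_{\rm pt}-N_{\rm par}\ge2$, where $N_{\rm par}$ counts $\alpha_s$ and the PDF parameters. The best-fit residuals are $r=\Pi y$, and $\chi_0^2=\|r\|^2$.

Let $\sigma$ be the $\Delta\chi^2=1$ error. The best fit satisfies

$$x\equiv(\hat\alpha_s-\alpha_s)/\sigma=v\cdot(b+\epsilon),$$

where $v$ is a fixed unit vector with $\Pi v=0$. It follows that $x$ and $\chi_0^2$ are independent, with

$$x\sim\mathcal N(\mu,1),\quad \mu=v\cdot b;\qquad \chi_0^2\sim\chi^2_\nu(\tau),\quad\tau=\|\Pi b\|^2.\tag{2.2}$$

We call $\mu$ the *shift* and the noncentrality $\tau$ the *tension*. In a scan to $\hat\alpha_s+\sigma\delta$, with all other parameters refitted, the residuals become $r-\delta v$, so that $\chi^2=\chi_0^2+\delta^2$.

### II.2. Hidden errors and the information fraction

A hidden error proportional to $v$ moves $\hat\alpha_s$ without leaving any trace in the residuals. Every guarantee therefore needs an assumption about $b$. Ours makes no reference to a clustering.

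For a set $S$ of rows, let $\sigma_S$ be the $\Delta\chi^2=1$ error of the fit without $S$. Removing a prior row means letting that systematic effect float. Define

$$p(S)=1-\frac{\sigma^2}{\sigma_S^2},\qquad \kappa(S)=\frac{p(S)}{1-p(S)}=\frac{\sigma_S^2}{\sigma^2}-1.$$

The *information fraction* $p(S)$ depends on $J$ but not on the measured values.

**Lemma 1.** *If $p(S)<1$ and $b$ vanishes outside $S$, then $\mu^2\le\kappa(S)\,\tau$. If also $p(S)>0$, equality holds for some such $b$ with $\tau>0$, and hence for all its multiples.*

*Proof.* The error of the reduced fit is $\sigma\,u\cdot(b+\epsilon)$, where $u$ is the shortest vector that vanishes on $S$ and obeys $J^Tu=J^Tv$. The difference $d=u-v$ satisfies $\Pi d=d$ and $d\cdot v=0$, so $\|d\|^2=\|u\|^2-1=\kappa(S)$. Since $u\cdot b=0$, we have $\mu=-d\cdot\Pi b$. The Cauchy–Schwarz inequality gives the bound.

Because $u$ is shortest, it agrees outside $S$ with some $J\theta'$. Then $b=J\theta'-u$ vanishes outside $S$ and has $\Pi b=-d$, which gives equality. ∎

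### II.3. Safety and reliability

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $\bar\Phi=1-\Phi$. Fix $z\ge1$, and set

$$\omega=2\bar\Phi(z),\qquad \Phi(\xi)=1-\omega,\qquad\kappa=p/(1-p).$$

For $z=1$, the confidence level is $1-\omega=68.27\%$ and $\xi=0.475$.

**Safety.** A prescription receives the sizes and $\chi^2$ profiles of the clusters. We call it *safe* if merging two clusters never changes its output. Merging all clusters shows that a safe prescription depends on the data only through $(\hat\alpha_s,\chi_0^2)$. Conversely, every function of this pair is safe.

**Reliability.** A prescription is *$p$-reliable* if it covers $\alpha_s$ with probability at least $1-\omega$ for every $\theta$ and every $b$ supported on some set $S$ with $p(S)\le p$. The analyst knows neither $S$ nor the size of $b$, and $S$ may cut across experiments.

## III. Uncertainty estimation: the existing tolerances

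### III.1. The range of the dynamical tolerance

We use the simplified tolerance of Ref. [1] with Fisher's Gaussian variable. It allows $\sqrt{2\chi_c^2}$ to rise by at most $\xi$ in each cluster $c$. Writing $r_c$ and $v_c$ for the parts of $r$ and $v$ in that cluster, the condition is

$$\|r_c-\delta v_c\|\le\|r_c\|+a\quad\text{for all }c,\qquad a=\xi/\sqrt2.\tag{3.1}$$

At 68%, $a\approx0.33$. The allowed $\delta$ form an interval $[-T_-,T_+]$. A single cluster gives the GT, with $T_{\rm GT}^2=2a\chi_0+a^2$. For CT25 this is about 46, close to the value 48 in Ref. [1].

**Theorem 1.** *For every division of the rows into $K$ clusters,*

$$\frac{a}{\max_c\|v_c\|}\ \le\ T_\pm\ \le\ \left(2a\sqrt K\,\chi_0+Ka^2\right)^{1/2}.\tag{3.2}$$

*The upper bound is attained when $r_c\cdot v_c=0$, $\|v_c\|^2=1/K$ and $\|r_c\|^2=\chi_0^2/K$ for all $c$. If every cluster is a single row, then $\min(T_+,T_-)=a/\max_i|v_i|$ for all data.*

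*Proof.* The lower bound is the triangle inequality. For the upper bound, square Eq. (3.1), sum over $c$, and use $\sum_c\|r_c\|\le\sqrt K\chi_0$:

$$\chi_0^2+\delta^2\le\chi_0^2+2a\sqrt K\chi_0+Ka^2.$$

In the stated configuration, all $K$ conditions coincide and each is equivalent to this inequality.

For single rows, take the row with the largest $|v_i|$, and choose the sign of $\delta$ so that $\delta r_iv_i\le0$. Its condition reads $|\delta v_i|\le a$, which saturates the lower bound. ∎

**The GT is not an upper limit.** For $\chi_0^2\gg K$, the DT can reach $K^{1/4}T_{\rm GT}$. This explains an observation in Ref. [1], where a GT error of 0.0024 grows to 0.0032 for three clusters whose pulls nearly cancel. Indeed, $3^{1/4}\times0.0024=0.0032$.

**$\Delta\chi^2=1$ is neither a lower limit nor the many-cluster limit.** At the finest clustering, the smaller DT error is set by the most influential row. It falls below $\sigma$ if some $v_i^2$ exceeds $a^2\approx0.11$. If instead all $v_i^2=1/N$, it equals $a\sqrt N\sigma$, which for large $N$ exceeds even the GT. The agreement with $\Delta\chi^2=1$ found for 1000 clusters in Ref. [1] is thus specific to that data set and implementation.

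### III.2. Neither tolerance is reliable

**Corollary.** *Suppose $0<p(S)\le p$ for some $S$. The worst-case coverage over the hidden errors of Sec. II.3 is zero for the GT, for the DT with any clustering, and for the average or envelope of the DT over all clusterings.*

*Proof.* Multiply the extremal $b$ of Lemma 1 by $t\to\infty$. Then $|x|$ and $\chi_0$ both grow like $t$. By Eq. (3.2) with $K\le N$, all these tolerances grow at most like $\sqrt t$. ∎

The same argument applies to rules of the ratio form $\chi_c^2(\delta)\le(1+e_c)\chi_c^2(0)$. They imply $T^2\le\chi_0^2\max_ce_c$, while $x^2/\chi_0^2\to\kappa(S)$. Their worst-case coverage is therefore zero once $\kappa(S)>\max_ce_c$.

## IV. A clustering-safe tolerance

### IV.1. The coverage is guaranteed...

Define $q$ by $P(\chi^2_\nu\le q\nu)=\omega$. Since $\omega<1/2$ and the median of $\chi_\nu^2$ is below $\nu$, we have $q<1$. Set

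$$\hat\tau=\left(\chi_0^2/q-\nu\right)_+,\qquad T_*=z+\sqrt{\kappa\hat\tau}.\tag{4.1}$$

**Theorem 2.** *The interval $\hat\alpha_s\pm\sigma T_*$ is safe. For every $J$ with $\nu\ge2$ and every $z\ge1$, it covers $\alpha_s$ with probability at least $1-\omega$ whenever $\mu^2\le\kappa\tau$. In particular, it is $p$-reliable.*

Each of the two terms in $T_*$ is a bound at level $1-\omega$ only. A union bound would give $1-2\omega$, which is 37% for $z=1$. The theorem says that adding them costs no coverage at all.

The proof uses two lemmas, established in Appendix A. Let $F_\tau$ be the distribution function of $\chi^2_\nu(\tau)$.

**Lemma 2.** *For every $\tau\ge0$, the function $\ln F_\tau(w)$ is concave in $w>0$, and $F_\tau\big(q(\nu+\tau)\big)\le\omega$.*

**Lemma 3.** *Let $x\sim\mathcal N(\mu,1)$ and $Y=|x|-z$, with $z\ge1$. For all $\mu$ and all $k\ge0$,*

$$E\left[\mathbf 1_{Y>0}\,\min\left\{1,\ \omega e^{k(Y^2-\mu^2)}\right\}\right]\le\omega.$$

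*Proof of Theorem 2.* The interval depends only on $(\hat\alpha_s,\chi_0^2)$, so it is safe. If $\kappa=0$, then $\mu=0$ and the coverage is exact.

Let $\kappa>0$. The interval misses if and only if $Y>0$ and $\chi_0^2<q(\nu+Y^2/\kappa)$. By independence, the probability of a miss is

$$E\left[\mathbf 1_{Y>0}\,h(Y^2)\right],\qquad h(s)=F_\tau\big(q(\nu+s/\kappa)\big).$$

By Lemma 2, $h$ is increasing and log-concave, and $h(\mu^2)\le h(\kappa\tau)\le\omega$. The tangent to $\ln h$ at $s=\mu^2$ has a slope $k\ge0$, so

$$h(s)\le\min\{1,\ \omega e^{k(s-\mu^2)}\}.$$

Lemma 3 now bounds the probability of a miss by $\omega$. Reliability follows from Lemma 1. ∎

The hypothesis $\mu^2\le\kappa\tau$ is weaker than that of Sec. II.3: it allows all rows to be mismodeled, provided the shift is small relative to the tension. The theorem applies equally to any other linear function of $\theta$, such as a PDF value or a cross section, with its own $\sigma$ and $p$.

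**Relation to the usual criteria.** For $z=1$, Eq. (4.1) contains three familiar rules.

- For $p=0$, it is $\Delta\chi^2=1$.
- For $p=1/2$ and $\chi_0^2=\nu\gg1$, it gives $T_*^2\approx\xi\sqrt{2\nu}$. This is the GT, including its one-sided quantile. The GT is thus appropriate when half of the information may be wrong but no excess $\chi^2$ is seen.
- For $p=1/K$ and large tension, it gives $T_*^2\approx(\chi_0^2-\nu)/(K-1)$. This has the form of the squared PDG scale factor for $K$ inputs, with $K$ now fixed by an assumption about the errors instead of by the grouping.

### IV.2. ...and the tolerance is nearly the smallest possible

Let $E_0|C|$ denote the expected length of a confidence set $C$ on consistent data, $b=0$. Put

$$c_\xi=\int_0^\infty\Phi(\xi-t^2)\,dt.$$

**Theorem 3.** *Fix $0<p<1$. In (a) and (b), assume that $p=p(S)$ for some $S$.*

*(a) Consider a $p$-reliable interval $[\hat\alpha_s-\sigma T_-,\ \hat\alpha_s+\sigma T_+]$, where $T_\pm\ge0$ are nondecreasing functions of $\chi_0^2$. At every $\chi_0^2\ge\nu$,*

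$$T_\pm^2\ \ge\ \kappa\,\tau_-,\qquad \tau_-=\left(\chi_0^2-\nu-t_\omega\sqrt{4\chi_0^2-2\nu}\right)_+,\qquad t_\omega^2=\frac{2\omega}{1-2\omega}.\tag{4.2}$$

*(b) As $\nu\to\infty$, every safe $p$-reliable set obeys*

$$E_0|C|\ \ge\ (1-o(1))\;2c_\xi\,\sigma\sqrt\kappa\,(2\nu)^{1/4},\tag{4.3}$$

*and the interval of Theorem 2 attains this bound.*

*(c) Let $h_i=1-\Pi_{ii}$ and $N_{\rm eff}=1/\sum_iv_i^4$. Consider a sequence of fits with $\sum_ih_i^2\to0$ and $\sqrt{N_{\rm eff}}\max_iv_i^2\to0$. Then every $p$-reliable set, safe or not, obeys Eq. (4.3) with $\nu$ replaced by $N_{\rm eff}$.*

The proof is in Appendix B.

Part (a) covers fits with visible tension. The ratio $T_*/\sqrt{\kappa\tau_-}$ tends to one when $\nu\to\infty$ and $(\chi_0^2-\nu)/\chi_0\to\infty$. Part (b) covers consistent data, where $T_*$ is optimal including the constant.

Part (c) limits the price of safety. In such fits, a method that sees every residual and tries every clustering can improve on $T_*$, on consistent data, by at most a factor $(\nu/N_{\rm eff})^{1/4}$. When the information is evenly spread, it gains nothing asymptotically.

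## V. Final $\alpha_s$ determination

**Inputs.** For the default CT25 fit, Ref. [1] gives $N_{\rm pt}=4066$, $\chi_0^2\approx4880$, and the profile

$$\Delta\chi^2=6.695\times10^6\,(\alpha_s-0.1183)^2.$$

Hence $\sigma=3.865\times10^{-4}$. The number of parameters is not quoted there, and we take $N_{\rm par}=40$. Changing it and $\chi_0^2$ by 20 each moves $T_*$ by about 2% at most.

With $\nu=4026$ and $z=1$, we find $q=0.9893$, $\hat\tau=907$ and $\tau_-=713$. Therefore

$$\alpha_s(M_Z)=0.1183\pm3.865\times10^{-4}\left(1+\sqrt{\frac{907\,p}{1-p}}\right).\tag{5.1}$$

Table I compares this error with the lower bound (4.2).

| $p$ | $T_*$ | Guaranteed $\delta\alpha_s\times10^3$ | Lower bound $\times10^3$ |
|---|---|---|---|
| 0 | 1.0 | 0.39 | – |
| 0.005 | 3.1 | 1.21 | 0.73 |
| 0.01 | 4.0 | 1.56 | 1.04 |
| 1/49 | 5.3 | 2.07 | 1.49 |
| 0.05 | 7.9 | 3.06 | 2.37 |
| 0.10 | 11.0 | 4.27 | 3.44 |

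*Table I. The safe CT25 uncertainty at the 68.27% confidence level. The last column applies to every monotone, safe, $p$-reliable tolerance.*

**A benchmark.** The CT25 baseline has 49 data sets. The choice $p=1/49$ allows an equal share of the information, drawn from any combination of experiments, to be wrong by any amount. These rows may be responsible for the entire excess $\chi^2$. We obtain

$$\alpha_s(M_Z)=0.1183\pm0.0021\qquad(\text{coverage}\ge68.27\%\text{ for }p\le1/49).\tag{5.2}$$

This error is 23% smaller than that of the only safe estimate in Ref. [1], the GT result $0.1184^{+0.0026}_{-0.0028}$. As a cross-check, the interval contains all three weighted averages obtained by dropping one process class from the combination in Ref. [1]: 0.1199, 0.1183 and 0.1166.

**The published uncertainty.** The interval $0.1183^{+0.0023}_{-0.0020}$ contains Eq. (5.1) for $p\le1.8\%$. By Eq. (4.2), no monotone, safe, $p$-reliable tolerance can return it for $p\ge3.7\%$. These bounds fix, within about a factor of two, the amount of mismodeled information against which an error of the published size can safely protect.

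**Limitations.** The value of $p$ is an assumption. A data set with more than an equal share of the information needs a larger $p$, which can be computed from the Hessian with that set removed. We do not claim a smaller nominal error than Refs. [5, 6], and Eq. (5.2) is about as wide as the average in Ref. [1]. The gain is exact safety together with proved coverage.

The guarantee holds within Eq. (2.1), which is supported by the nearly parabolic CT25 profile. This model neglects the small theoretical priors and holds the correlation matrices fixed. It therefore does not settle the choice between multiplicative and additive systematic errors. It also assumes that the quoted errors are not overestimated, since overestimated errors would hide part of the tension.

## VI. Conclusions

We have shown that data-clustering safety is compatible with guaranteed coverage. The tolerance (4.1) has both properties at any sample size and retains all correlations through the PDFs. It requires only the total $\chi^2$ profile, the number of degrees of freedom, and one stated assumption. It is asymptotically optimal among safe prescriptions on consistent data, and among monotone safe tolerances at large tension.

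The existing tolerances, in the form (3.1), grow too slowly with the tension to be reliable. The dynamical tolerance ranges from a floor set by the most influential cluster up to about $K^{1/4}$ times the global tolerance. Averaging it over clusterings, or taking the envelope, does not restore coverage.

For CT25, the safe result is $\alpha_s(M_Z)=0.1183\pm0.0021$ when the mismodeled data carry at most $1/49$ of the information. Table I gives the result under other assumptions.

## Appendix A: Proofs of Lemmas 2 and 3

**Lemma 2.** Let $e$ be a unit vector in $\mathbb R^\nu$. The function $\mathbf 1_{\|y\|\le R}\exp(-\|y-\sqrt\tau e\|^2/2)$ is jointly log-concave in $(y,R)$. Marginals of log-concave functions are log-concave [15], so $\ln F_\tau(R^2)$ is concave in $R$. It is also increasing, and $R=\sqrt w$ is concave. Hence $\ln F_\tau(w)$ is concave in $w$.

Let $f_\nu$ be the density of $\chi^2_\nu(\tau)$. We use the standard identities

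$$\partial_\tau F_\tau=-f_{\nu+2},\qquad \frac{f_{\nu+2}(w)}{f_\nu(w)}=\sqrt{\frac w\tau}\;\frac{I_{\nu/2}(\sqrt{\tau w})}{I_{\nu/2-1}(\sqrt{\tau w})},$$

together with Amos's inequality [16], valid for $m\ge0$ and $s>0$:

$$\frac{I_{m+1}(s)}{I_m(s)}\ge\frac{s}{m+1+\sqrt{s^2+(m+1)^2}}.$$

At $w=q(\nu+\tau)$, we have $\tau w+\nu^2/4\le(\tau+\nu/2)^2$, because $q<1$. Thus

$$\frac{f_{\nu+2}}{f_\nu}\ge\frac{w}{\nu/2+\sqrt{\tau w+\nu^2/4}}\ge\frac{w}{\nu+\tau}=q.$$

The derivative of $F_\tau(q(\nu+\tau))$ with respect to $\tau$ is $qf_\nu-f_{\nu+2}\le0$, and its value at $\tau=0$ is $\omega$. ∎

**Lemma 3.** By symmetry, take $\mu\ge0$. Let $G$ be the quantity inside the expectation, and let $A=\{Y>\mu\}$. Outside $A$ we have $G\le\omega$. From $\bar\Phi(z+t)\le e^{-zt-t^2/2}\bar\Phi(z)$ for $t\ge0$, and from $z\ge1$,

$$P(A)=\bar\Phi(z)+\bar\Phi(z+2\mu)\le\frac\omega2\left(1+e^{-2\mu-2\mu^2}\right).\tag{A1}$$

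*Case $\mu\le1$.* We have $G\le1$ on $A$, and $G=0$ on $B=\{|x|\le z\}$. Hence

$$EG-\omega\le(1-\omega)P(A)-\omega P(B).$$

Moreover,

$$P(B)=e^{-\mu^2/2}\int_{-z}^z\cosh(\mu t)\,\phi(t)\,dt\ge(1-\omega)e^{-\mu^2/2}.$$

By Eq. (A1), it suffices to show that $e^{-\mu^2/2}\ge(1+e^{-2\mu})/2$ on $[0,1]$. On this interval the left side is concave and the right side is convex. They are equal at $\mu=0$, and at $\mu=1$ they are $0.607$ and $0.568$. The inequality follows.

*Case $\mu>1$.* Put $\psi(s)=1-e^{-s}$, which is increasing and concave, with $\psi(0)=0$. We compare the excess of $G$ over $\omega$ on $A$ with its deficit elsewhere.

For $s\ge0$,

$$\min\{1,\omega e^s\}-\omega\le\psi(s).$$

Indeed, if $\omega e^s\le1$, the left side equals $\omega e^s\psi(s)$. Otherwise it equals $1-\omega$, and $e^{-s}<\omega$.

Given $A$, the variable $Y-\mu$ is a mixture of the overshoots of a standard normal variable above $z$ and above $z+2\mu$. The normal hazard rate is increasing, so both are stochastically smaller than the overshoot above 1. That overshoot has mean $\phi(1)/\bar\Phi(1)-1<0.53$ and second moment $2-\phi(1)/\bar\Phi(1)<0.48$. Therefore

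$$E[Y^2-\mu^2\mid A]\le1.06\mu+0.48\le1.6\mu.$$

Equation (A1) gives $P(A)\le0.51\,\omega$. By Jensen's inequality,

$$E[(G-\omega)\mathbf 1_A]\le0.51\,\omega\,\psi(1.6k\mu).\tag{A2}$$

Now put $Z=x-\mu$, and consider the event $\{Z\le1,\ x\ge-z\}$, which is disjoint from $A$. On this event either $|x|\le z$ and $G=0$, or $0<Y=\mu+Z-z\le\mu$. In the second case,

$$\mu^2-Y^2\ge\mu(\mu-Y)\ge\mu(1-Z).$$

In both cases, using the concavity of $\psi$,

$$\omega-G\ \ge\ \omega\,\psi\big(k\mu(1-Z)\big)\ \ge\ \omega\,\psi(1.6k\mu)\,\min\left\{1,\frac{1-Z}{1.6}\right\}.$$

The integral of the last factor over $Z\le1$ is

$$\Phi(-0.6)+\frac{\Phi(1)-\Phi(-0.6)+\phi(1)-\phi(0.6)}{1.6}>0.571.$$

Excluding $x<-z$ removes at most $\bar\Phi(2)<0.023$. Hence

$$E[(\omega-G)\mathbf 1_{A^c}]\ge0.54\,\omega\,\psi(1.6k\mu).$$

Together with Eq. (A2), this gives $EG\le\omega$. ∎

## Appendix B: Proof of Theorem 3

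**(a)** Fix a value $w$ of $\chi_0^2$ at which $\tau_->0$. By Lemma 1, there is an allowed $b$ with $\tau=\tau_-$ and $\mu=\sqrt{\kappa\tau_-}$.

The variable $\chi^2_\nu(\tau_-)$ has mean $\nu+\tau_-$ and variance $2\nu+4\tau_-\le4w-2\nu$. So $w$ lies at least $t_\omega$ standard deviations above the mean. Cantelli's inequality gives

$$F_{\tau_-}(w)\ge\frac{t_\omega^2}{1+t_\omega^2}=2\omega.$$

By monotonicity, the interval misses whenever $\chi_0^2\le w$ and $x>T_-(w)$. By independence,

$$\omega\ge2\omega\,\Phi\big(\mu-T_-(w)\big),$$

so $T_-(w)\ge\mu$. Replacing $b$ by $-b$ gives the bound on $T_+$.

**(b)** Let $P_0$ be the law with true value $\alpha_s$ and $b=0$. By Fubini's theorem [14],

$$E_0|C|=\sigma\int P_0(\alpha_s+\sigma m\in C)\,dm.\tag{B1}$$

For each $m$, consider the competing hypothesis with true value $\alpha_s+\sigma m$ and with the extremal $b$ of Lemma 1, scaled so that $\mu=-m$ and $\tau=m^2/\kappa$. Under this hypothesis, $C$ contains $\alpha_s+\sigma m$ with probability at least $1-\omega$.

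The estimate $\hat\alpha_s$ has the same law under both hypotheses. The likelihood ratio of $(\hat\alpha_s,\chi_0^2)$ is therefore that of a noncentral to a central $\chi^2$, which increases with $\chi_0^2$. The Neyman–Pearson lemma gives

$$P_0(\alpha_s+\sigma m\in C)\ge P\big(\chi^2_\nu\ge F_\tau^{-1}(\omega)\big).$$

Set $m=t(2\nu)^{1/4}$. By the central limit theorem, the right side tends to $\Phi(\xi-t^2/\kappa)$. Fatou's lemma in Eq. (B1) then gives Eq. (4.3).

For attainment, $(\chi_0^2/q-\nu)/\sqrt{2\nu}$ converges under $P_0$ to $Z+\xi$, with $Z\sim\mathcal N(0,1)$, and its second moment stays bounded. Hence

$$\frac{E_0\sqrt{\hat\tau}}{(2\nu)^{1/4}}\to E\sqrt{(Z+\xi)_+}=c_\xi.$$

The term $z$ in $T_*$ is of lower order.

**(c)** Fix $t\ne0$ and $0<p'<p$. Set $\kappa'=p'/(1-p')$ and $m=t(2N_{\rm eff})^{1/4}$. Take the competing parameter $\theta'$ with $J\theta'=J\theta+mv$, whose coupling is $\alpha_s+\sigma m$. Place each row in $S$ independently with probability $p'$, and set $b_i=-mv_i/p'$ on $S$ and $b_i=0$ elsewhere.

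*The hidden error is allowed with probability tending to one.* Let $U$ have orthonormal columns spanning those of $J$. Its rows $U_i$ satisfy $\|U_i\|^2=h_i$. The matrix $M=\sum_{i\notin S}U_iU_i^T$ obeys, in the Frobenius norm,

$$E\|M-(1-p')I\|^2=p'(1-p')\sum_ih_i^2\to0.$$

Writing $v=Un$ with $\|n\|=1$, we have $\sigma_S^2/\sigma^2=n^TM^{-1}n\to1/(1-p')$ in probability. Thus $p(S)\to p'<p$. Under the mixture over $S$, the set $C$ therefore contains $\alpha_s+\sigma m$ with probability at least $1-\omega-o(1)$.

*The mixture is hard to distinguish from $P_0$.* Under the mixture, $\tilde y=y-J\theta$ has independent components $\epsilon_i+g_i$, where

$$g_i=mv_i\left(1-\mathbf 1_{i\in S}/p'\right)$$

has mean zero and variance $m^2v_i^2/\kappa'$. The likelihood ratio to $P_0$ is $L=\prod_i(1+\Delta_i)$. Expansion in Hermite polynomials gives

$$\Delta_i=E_{g_i}e^{g_i\tilde y_i-g_i^2/2}-1=\frac{m^2v_i^2}{2\kappa'}\left(\tilde y_i^2-1\right)+R_i,$$

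with $E_0R_i=0$ and $E_0R_i^2=O(m^6v_i^6)$.

The leading terms have total variance $\eta^2$, where $\eta=t^2/\kappa'$. Since $m^2\max_iv_i^2\to0$, they satisfy Lindeberg's condition, and $\sum_iE_0R_i^2\to0$. Under $P_0$, it follows that $\sum_i\Delta_i\to\mathcal N(0,\eta^2)$ in law, while $\sum_i\Delta_i^2\to\eta^2$ and $\max_i|\Delta_i|\to0$ in probability. Hence

$$\ln L\to\mathcal N(-\eta^2/2,\ \eta^2).$$

By Le Cam's third lemma [17], $\ln L\to\mathcal N(\eta^2/2,\eta^2)$ under the mixture. The Neyman–Pearson lemma then gives

$$\liminf P_0(\alpha_s+\sigma m\in C)\ge\Phi(\xi-t^2/\kappa').$$

Insert this into Eq. (B1), apply Fatou's lemma, and let $p'\to p$. ∎
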